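\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\W}{\mathcal W_{\varepsilon}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\kr}[1]{\left(\tfrac{#1}{p}\right)}
\DeclareMathOperator{\NP}{NP}

\title{Slopes of the ghost series and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Bergdall and Pollack on the slopes of their ghost series: the asymptotic formula at classical weights, and the decomposition into arithmetic progressions at weights outside $\Z_p$. The first is proved with logarithmic error at every index, and the second with no exceptional slopes.
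\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the theorems}

Fix a prime $p$ and a level $N\geq 1$ not divisible by $p$. In \cite{BP}, Bergdall and Pollack built a power series out of dimensions of spaces of cuspforms, and conjectured that in regular cases it computes the slopes of $U_p$. They proved two general theorems about this series, one for classical weights \cite[Theorem 4.1]{BP} and one for weights outside $\Z_p$ \cite[Theorems 1.12 and 5.1]{BP}. This article gives simpler proofs of both. We use only the classical dimension formula and the existence of Eisenstein series. The ghost conjecture itself, and the case-by-case comparisons with $U_p$-slopes in \cite[Section 3]{BP}, are not our subject.

\subsection{The ghost series}

Let $\W$ be a component of the space of even continuous characters $\kappa:\Z_p^\times\to\mathbf C_p^\times$. The coordinate $w_\kappa=\kappa(\gamma)-1$, where $\gamma$ topologically generates $1+2p\Z_p$, identifies $\W$ with the disc $v_p(w)>0$. Put
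\[
(\delta,\vartheta)=(p-1,1)\ \text{ if $p$ is odd},\qquad (\delta,\vartheta)=(2,3)\ \text{ if $p=2$}.
\]
The integers $k$ for which $z\mapsto z^k$ lies in $\W$ are even and form one class $K$ modulo $\delta$. For $k,n\in K$,
\begin{equation}\label{eqn:distance}
v_p(w_k-w_n)=\vartheta+v_p\bigl((k-n)/\delta\bigr).
\end{equation}
For even $k\geq2$, let $d_k=\dim S_k(\Gamma_0(N))$, $d_{k,p}=\dim S_k(\Gamma_0(Np))$ and $d_k^{\new}=d_{k,p}-2d_k$. With $\mu=[\mathrm{SL}_2(\Z):\Gamma_0(N)]$, the dimension formula (Appendix \ref{app}) gives
\begin{equation}\label{eqn:growth}
d_k=\frac{\mu k}{12}+O(1),\qquad d_k^{\new}=\frac{(p-1)\mu k}{12}+O(1).
\end{equation}
The ghost series in weight $\kappa\in\W$ is $G_\kappa(t)=\sum_{i\geq0}g_i(w_\kappa)t^i$, where
\[
g_i(w)=\prod_{k\in K,\ k\geq2}(w-w_k)^{m_i(k)},\qquad
m_i(k)=\max\bigl(0,\min(i-d_k,\ d_k+d_k^{\new}-i)\bigr).
\]
Its Newton polygon $\NP(G_\kappa)$ is the lower convex hull of the points $(i,v_p(g_i(w_\kappa)))$ with $g_i(w_\kappa)\neq0$. Let $s_i(\kappa)$ be the slope of $\NP(G_\kappa)$ over $[i-1,i]$.

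\subsection{Slopes at classical weights}

The first result is \cite[Theorem 4.1]{BP}. It holds for all $p$ and $N$, and it shows that ghost slopes follow the distribution predicted by Gouv\^ea \cite{Gouvea} (Corollary \ref{cor:gouvea}).

\begin{theorem}\label{thm:asymptotic}
For all even $k\geq2$ and all $i\geq1$,
\[
s_i(k)=\begin{cases}
\dfrac{k}{2}+O(\log k)&\text{if } d_k<i\leq d_k+d_k^{\new},\\[2ex]
\dfrac{12i}{\mu(p+1)}+O(\log(k+i))&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsection{Slopes away from the integers}

For $\kappa\in\W$, put $\alpha=\sup_{k\in K}v_p(w_\kappa-w_k)$. When $\alpha$ is finite, let $r=\lfloor\alpha\rfloor$ and
\[
S=\alpha+\sum_{v=\vartheta}^{r}(p-1)p^{r-v}v,\qquad
(C,D)=\begin{cases}
\left(\dfrac{p^{r+1}(p^2-1)\mu}{24},\ \dfrac{(p-1)^2}{2}S\right)&\text{if $p$ is odd},\\[2ex]
\bigl(\max(2^{r-2},1)\,\mu,\ S\bigr)&\text{if $p=2$.}
\end{cases}
\]

\begin{theorem}\label{thm:progressions}
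Suppose that $p$ is odd or $(p,N)=(2,1)$, and that $\alpha<\infty$. Then
\[
s_{i+C}(\kappa)=s_i(\kappa)+D\qquad\text{for every } i\geq1.
\]
Thus the slopes of $G_\kappa$ make up exactly $C$ arithmetic progressions of difference $D$.
\end{theorem}

The statements in \cite{BP} allow finitely many exceptional slopes, so this is slightly stronger.

\begin{remark}
The $w_k$ are dense in $p^{\vartheta}\Z_p$. For odd $p$, therefore, $\alpha$ equals the number $\sup_{w\in\Z_p}v_p(w_\kappa-w)$ used in \cite{BP}, and it is finite exactly when $w_\kappa\notin\Z_p$. For $p=2$ the two numbers can differ only if $v_2(w_\kappa)\in\{1,2\}$. There \cite[Theorem 1.12]{BP} has to be read with our $\alpha$: if $v_2(w_\kappa)=1$, the slopes are $1,2,3,\dotsc$ however close $w_\kappa$ is to $2$ (Example \ref{ex:two}).
\end{remark}

\subsection{Comparison with earlier proofs}

The closest work is \cite{BP} and the axiomatic version of its proofs in \cite{BP2}. Both locate the highest and lowest zeros and poles of $g_i/g_{i-1}$, compute valuations from these, and then pass to the Newton polygon.

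For Theorem \ref{thm:asymptotic} we keep their first step, an estimate for $g_i/g_{i-1}$ with the factor $w-w_k$ removed. They go on to show that $d_k$ and $d_k+d_k^{\new}$ are vertices for large $k$, and treat three ranges of indices separately. Outside the middle range, \cite{BP} argues only for those $i$ such that $i-1$ is a vertex. The proof in \cite{BP2} also bounds the lengths of edges, and for $i>d_k+d_k^{\new}$ it obtains the weaker error $O(i^{1/2+\epsilon})$ \cite[Theorem 3.1(c)]{BP2}. We replace all of this by the fact that monotone bounds on increments pass to the slopes of the convex hull. That fact is standard in isotonic regression \cite[Chapter 1]{RWD}.

For Theorem \ref{thm:progressions} we do not locate zeros or poles at all. We write the valuation of $g_i$ as a sum of tent functions of $i$, extended over the whole real line, and observe that the corners of the tents form a periodic pattern. The extension of the dimension formulas to negative weights, their quasi-linearity, and the use of the identity $d_{p+1}=d_2+d_2^{\new}$ come from \cite{BP,BP2}.

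Much finer combinatorics has since been developed for local ghost series by Liu, Truong, Xiao and Zhao \cite{LTXZ1}, who proved the local ghost conjecture in generic cases with $p\geq11$ \cite{LTXZ2}. Wang \cite{Wang} treats the tr\`es ramifi\'ee case. Second differences of ghost valuations, which our corners encode, also appear in \cite{LTXZ1,Wang}. No result from any of these papers is used below.

\subsection{Organization and conventions}

Sections \ref{sec:distribution} and \ref{sec:progressions} prove the two theorems and are independent of each other. Appendix \ref{app} records the dimension formula and its consequences. Implied constants depend only on $p$ and $N$. The \emph{hull} of a real sequence $(y_i)$ is the greatest convex function lying on or below all the points $(i,y_i)$.

\section{Distribution of the slopes}\label{sec:distribution}

Fix $k\in K$ with $k\geq2$, and write
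\[
\lambda=\frac{12}{\mu(p+1)},\qquad J=\{i\in\Z: d_k<i\leq d_k+d_k^{\new}\}.
\]
We first note how Theorem \ref{thm:asymptotic} gives \cite[Theorems 1.9 and 1.10]{BP}.

\begin{corollary}\label{cor:gouvea}
As $k\to\infty$ we have $s_{d_k}(k)=k/(p+1)+O(\log k)$. The numbers $s_i(k)/(k-1)$ with $1\leq i\leq d_{k,p}$ equidistribute for the sum of Lebesgue measure on $[0,\frac1{p+1}]\cup[\frac p{p+1},1]$ and a point mass $\frac{p-1}{p+1}$ at $\frac12$.
\end{corollary}

\begin{proof}
The first claim is the case $i=d_k$ of the theorem. For $i\leq d_{k,p}$, the theorem and \eqref{eqn:growth} show that $s_i(k)/(k-1)$ is within $O(k^{-1}\log k)$ of $1/2$ if $i\in J$, and of $i/d_{k,p}$ if $i\notin J$. The endpoints of $J$, divided by $d_{k,p}$, tend to $\frac1{p+1}$ and $\frac p{p+1}$.
\end{proof}

The proof of the theorem needs one lemma and one estimate.

\begin{lemma}\label{lemma:monotone}
Let $(y_i)_{i\geq0}$ be real numbers with $L_i\leq y_i-y_{i-1}\leq U_i$ for $i\geq1$, where $(L_i)$ and $(U_i)$ are non-decreasing and $L_i\to\infty$. Then the slope $s$ of the hull over $[i-1,i]$ satisfies $L_i\leq s\leq U_i$.
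\end{lemma}

\begin{proof}
Since $y_j/j\to\infty$, the edge over $[i-1,i]$ joins two points $(a,y_a)$ and $(b,y_b)$ with $a<i\leq b$. The points of index $i-1$ and $i$ lie on or above this edge, so
\[
L_i\leq\frac{y_b-y_{i-1}}{b-i+1}\leq s\leq\frac{y_i-y_a}{i-a}\leq U_i.
\]
The outer inequalities hold because the first fraction is a mean of increments of index at least $i$, and the second is a mean of increments of index at most $i$.
\end{proof}

For $i\geq 0$, put
\[
y_i=\sum_{n\in K,\ n\geq2,\ n\neq k}m_i(n)\,v_p(w_k-w_n).
\]
If $d_k<i<d_k+d_k^{\new}$ then $g_i(w_k)=0$. For all other $i$ we have $y_i=v_p(g_i(w_k))$.

\begin{proposition}\label{prop:increments}
For $i\geq1$, we have $y_i-y_{i-1}=\lambda i+O(\log(k+i))$.
\end{proposition}

\begin{proof}
Put $X=12i/\mu$, and let $I\subset(0,X]$ be an interval of length $\ell$. Let $t_j$ count the integers $n\neq k$ in $I$ with $n\equiv k\bmod\delta p^j$. Then $t_j=\ell/(\delta p^j)+O(1)$. If $p^j>k+X$ then $t_j=0$, and the terms $\ell/(\delta p^j)$ for these $j$ add up to $O(1)$. For every $p$ we have $(\vartheta+\frac1{p-1})/\delta=p/(p-1)^2$. So \eqref{eqn:distance} gives
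\begin{equation}\label{eqn:legendre}
\sum_{n\in K\cap I,\ n\neq k}v_p(w_k-w_n)=\vartheta t_0+\sum_{j\geq1}t_j=\frac{p\,\ell}{(p-1)^2}+O(\log(k+i)).
\end{equation}

The difference $m_i(n)-m_{i-1}(n)$ is $1$ if $d_n<i\leq d_n+\frac12d_n^{\new}$, is $-1$ if $d_n+\frac12d_n^{\new}+1\leq i\leq d_n+d_n^{\new}$, and is $0$ otherwise. By \eqref{eqn:growth}, as a function of $n$ it is therefore
\[
1\ \text{ on }\Bigl(\frac{2X}{p+1},X\Bigr],\qquad -1\ \text{ on }\Bigl(\frac Xp,\frac{2X}{p+1}\Bigr],\qquad 0\ \text{ elsewhere},
\]
except when $n$ is within $O(1)$ of one of the three endpoints. Those boundedly many $n$ contribute $O(\log(k+i))$, by \eqref{eqn:distance}. Applying \eqref{eqn:legendre} to the two intervals, we find that up to $O(\log(k+i))$ the increment $y_i-y_{i-1}$ is
\[
\frac{p}{(p-1)^2}\Bigl(1-\frac4{p+1}+\frac1p\Bigr)X=\frac{X}{p+1}=\lambda i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
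By Proposition \ref{prop:increments} there is an $A>0$, depending only on $p$ and $N$, such that $y_i-y_{i-1}$ lies between
\[
L_i=\lambda i-A\log(k+i+A/\lambda)\quad\text{and}\quad U_i=\lambda i+A\log(k+i+A/\lambda).
\]
Both bounds have positive derivative in $i$ and tend to infinity.

In each of the three sequences $(L_i)$, $(y_i-y_{i-1})$ and $(U_i)$, replace the terms indexed by $J$, if any, with their mean. The inequalities between the sequences persist, and the outer two remain non-decreasing. The effect on the points $(i,y_i)$ is to move those with $d_k<i<d_k+d_k^{\new}$ onto the chord joining the points of index $d_k$ and $d_k+d_k^{\new}$. The other points stay fixed, and they are exactly the points defining $\NP(G_k)$. Adding points on a chord does not change a convex hull, so the hull of the new sequence is $\NP(G_k)$.

Now apply Lemma \ref{lemma:monotone}. For $i\notin J$ it gives $s_i(k)=\lambda i+O(\log(k+i))$. All elements of $J$ are $O(k)$, so for $i\in J$ it gives
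\[
s_i(k)=\lambda\Bigl(d_k+\frac{d_k^{\new}+1}{2}\Bigr)+O(\log k)=\frac k2+O(\log k).\qedhere
\]
\end{proof}

\section{Arithmetic progressions}\label{sec:progressions}

We keep the hypotheses of Theorem \ref{thm:progressions}. The plan is to find a symmetry of a polygon defined over all of $\R$, and then to identify the right half of that polygon with $\NP(G_\kappa)$.

Put $\rho=\max(r+1-\vartheta,0)$ and $M=\delta p^{\rho}$. Let $\eta=\frac12$ if $p$ is odd and $\eta=1$ if $p=2$. In both cases
\[
C=\frac{\eta\,p(p+1)\mu M}{12}\in\Z,\qquad D=\eta(p-1)^2S.
\]

\begin{lemma}\label{lemma:period}
The positive function $u(k)=v_p(w_\kappa-w_k)$ on $K$ depends only on $k$ modulo $M$. Its sum over the classes of $K$ modulo $M$ is $S$.
\end{lemma}

\begin{proof}
The function $v_p(w_\kappa-w)$ is finite and locally constant on the compact closure of $\{w_k:k\in K\}$, so $\alpha=u(k_0)$ for some $k_0\in K$. The ultrametric inequality, the bound $u\leq\alpha$ and \eqref{eqn:distance} give
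\[
u(k_0+\delta n)=\min\bigl(\alpha,\ \vartheta+v_p(n)\bigr).
\]
This equals $\alpha$ when $p^\rho\mid n$. On the other classes of $n$ modulo $p^\rho$ it takes the values $v=\vartheta,\dots,r$, with $v$ occurring $(p-1)p^{r-v}$ times.
\end{proof}

For $k\geq4$ the three numbers $d_k$, $\frac12d_{k,p}$ and $d_k+d_k^{\new}$ are given by formulas which make sense for all even $k\in\Z$ (Appendix \ref{app}). Call the values of these formulas $a_k$, $b_k$ and $c_k$, so that $2b_k=a_k+c_k$. With $x_+=\max(x,0)$, define functions on $\R$ by
\[
T_k(x)=(x-a_k)_+-2(x-b_k)_++(x-c_k)_+,\qquad Y(x)=\sum_{k\in K}u(k)T_k(x).
\]
The graph of $T_k$ is a tent: it is positive strictly between $a_k$ and $c_k$, in whichever order they come, and zero elsewhere. For $k\geq4$ we have $T_k(i)=m_i(k)$. Since $a_k,c_k\to\pm\infty$ as $k\to\pm\infty$, the sum defining $Y$ is locally finite. So $Y$ is continuous, piecewise linear and non-negative.

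\begin{proposition}\label{prop:shear}
There is a constant $E$ such that $Y(x+C)=Y(x)+Dx+E$ for all $x\in\R$.
\end{proposition}

\begin{proof}
The $k$-th term makes the slope of $Y$ jump by $u(k)$ at $a_k$ and at $c_k$, and by $-2u(k)$ at $b_k$. With $I=(x,x+C]$, the right derivative of $Y$ therefore satisfies
\[
Y'(x+C)-Y'(x)=\sum_{a_k\in I}u(k)-2\sum_{b_k\in I}u(k)+\sum_{c_k\in I}u(k),
\]
where $k$ runs over $K$. By Lemma \ref{lemma:dimensions}(a), we have $a_{k+P}=a_k+C$ for $P=\eta p(p+1)M$, which is a multiple of $M$. Each class of $K$ modulo $P$ thus contains exactly one $k$ with $a_k\in I$. By Lemma \ref{lemma:period} the first sum is $SP/M$. The same argument applies to the second sum with $P=2\eta pM$ and to the third with $P=\eta(p+1)M$. Hence
\[
Y'(x+C)-Y'(x)=\eta\bigl(p(p+1)-4p+(p+1)\bigr)S=D,
\]
and we integrate.
\end{proof}

Let $H:\R\to\R_{\geq0}$ be the hull of the two-sided sequence $(Y(i))_{i\in\Z}$.

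\begin{lemma}\label{lemma:right-half}
The restriction of $H$ to $[0,\infty)$ is $\NP(G_\kappa)$.
\end{lemma}

\begin{proof}
If a non-negative sequence vanishes at the index $z$, then its hull on $[z,\infty)$ is the hull of the terms of index at least $z$. Indeed, the latter stays convex when extended by zero to the left.

Let $z=c_2=d_2+d_2^{\new}$ if $2\in K$, and let $z=0$ otherwise. Take an integer $i\geq z$. By Lemma \ref{lemma:dimensions}(b) we have $T_k(i)=0$ for $k\leq0$, and $T_2(i)=0=m_i(2)$ if $2\in K$. Thus
\[
Y(i)=v_p(g_i(w_\kappa))\qquad\text{for } i\geq z.
\]
Since $g_0=1$, this proves the lemma when $z=0$.

Suppose $z>0$. Then $2\in K$, and $Np>3$ because $X_0(2)$ and $X_0(3)$ have genus zero. In particular $p$ is odd. Lemma \ref{lemma:dimensions}(c) gives $g_z=1$, so $Y(z)=0$ and the two polygons agree on $[z,\infty)$. By Lemma \ref{lemma:dimensions}(b), $-1$ is never strictly between $a_k$ and $c_k$ for $k\in K$. (If $N=1$ then $p\geq5$, so $0\notin K$.) Hence $Y(-1)=0$. From $Y(-1)=Y(z)=0$ and $g_0=g_z=1$, both polygons vanish on $[0,z]$.
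\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:progressions}]
Taking the hull of a two-sided sequence commutes with shifting the index and with adding an affine function. So Proposition \ref{prop:shear} gives $H(x+C)=H(x)+Dx+E$. By Lemma \ref{lemma:right-half} we have $s_i(\kappa)=H(i)-H(i-1)$ for all $i\geq1$, and therefore $s_{i+C}(\kappa)=s_i(\kappa)+D$.
\end{proof}

\begin{example}
Let $p$ be odd and $v_p(w_\kappa)<1$. Then $\alpha=v_p(w_\kappa)$ and $v_p(g_i(w_\kappa))=\alpha\deg g_i$, so $\alpha^{-1}\NP(G_\kappa)$ is the $w$-adic Newton polygon of the ghost series modulo $p$. Its slopes thus form $p(p^2-1)\mu/24$ progressions of difference $(p-1)^2/2$. This is \cite[Corollary 5.2]{BP} without exceptional slopes, as predicted in \cite[Remark 5.3]{BP}.
\end{example}

\begin{example}\label{ex:two}
Let $(p,N)=(2,1)$ and $v_2(w_\kappa)<3$. Then $C=1$ and $D=\alpha=v_2(w_\kappa)$. The slopes are distinct, so every index is a vertex. As $g_1=w-w_{14}$, the slopes are $\alpha,2\alpha,3\alpha,\dotsc$. These are the $U_2$-slopes found by Buzzard and Kilford \cite[Theorem B]{BK}.
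\end{example}

\appendix

\section{The dimension formula}\label{app}

Let $\nu_\infty$, $\nu_2$ and $\nu_3$ count the cusps of $X_0(N)$ and its elliptic points of orders $2$ and $3$. The function $e_m(k)=\lfloor k/m\rfloor-(k-1)/m$ has period $m$. For every even $k\in\Z$, set
\begin{equation}\label{eqn:a}
a_k=\frac{(k-1)\mu}{12}-\frac{\nu_\infty}{2}+\nu_2e_4(k)+\nu_3e_3(k).
\end{equation}
The dimension formula \cite[Section 6.1]{Stein} states that $d_k=a_k$ for $k\geq4$ and $d_2=a_2+1$. Replacing $N$ by $Np$ multiplies $\mu$, $\nu_\infty$, $\nu_2$, $\nu_3$ by $p+1$, $2$, $1+\kr{-4}$, $1+\kr{-3}$ respectively, where the symbols are Kronecker symbols. Define $2b_k$ to be \eqref{eqn:a} at level $Np$, and put $c_k=2b_k-a_k$. Then
\begin{equation}\label{eqn:c}
c_k=\frac{(k-1)p\mu}{12}-\frac{\nu_\infty}{2}+\kr{-4}\nu_2e_4(k)+\kr{-3}\nu_3e_3(k).
\end{equation}

\begin{lemma}\label{lemma:dimensions}
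Let $k$ be even, and let $\eta$, $M$ and $C$ be as in Section \ref{sec:progressions}.
\begin{enumerate}
\item[(a)] $a_{k+\eta p(p+1)M}-a_k=b_{k+2\eta pM}-b_k=c_{k+\eta(p+1)M}-c_k=C$.
\item[(b)] If $k\geq2$ then $-1\leq a_k\leq c_k=d_k+d_k^{\new}$. If $k\leq0$ then $a_k,c_k\leq-1$, except that $a_0=0$ when $N=1$.
\item[(c)] If $p$ is odd and $Np>3$, then $d_k\geq c_2$ for all $k>2$ with $k\equiv2\bmod p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each shift increases the linear term by $C$, so we check that it fixes the periodic terms. The first shift is divisible by $12$. The second is divisible by $4$ unless $p\equiv3\bmod4$, in which case $1+\kr{-4}=0$. It is divisible by $3$ unless $p\equiv2\bmod3$, in which case $1+\kr{-3}=0$. The third is divisible by $4$ unless $p=2$ and by $3$ unless $p=3$, and in those cases the corresponding symbol in \eqref{eqn:c} is zero.

(b) The claim for $k\geq2$ follows from the dimension formula. For $m=3,4$ and even $k$ we have $e_m(2-k)=-e_m(k)$. Hence $a_{2-k}=-\nu_\infty-a_k$ and $c_{2-k}=-\nu_\infty-c_k$. For $k\geq2$ the numbers $a_k$ and $c_k$ are non-negative, except that $a_2$ may be $-1$. It remains to note that $\nu_\infty\geq2$ if $N>1$, while $\nu_\infty=1$ and $a_2=-1$ if $N=1$.

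(c) We have $e_4(p+1)=\kr{-4}e_4(2)$ and $e_3(p+1)=\kr{-3}e_3(2)$, so \eqref{eqn:a} and \eqref{eqn:c} give $d_{p+1}=c_2$. There is a non-zero modular form of weight $p-1$ on $\Gamma_0(N)$, namely $E_{p-1}$ if $p\geq5$ and $NE_2(N\tau)-E_2(\tau)$ if $p=3$. Multiplying by its powers shows that $d_k\geq d_{p+1}$.
\end{proof}

\end{document}
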